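# Testing the Kerr metric with orbital resonances, without field equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Extreme mass ratio inspirals can test whether a massive compact object has the Kerr metric, but the usual "bumpy black hole" test is formulated inside general relativity. Orbital resonances offer a null test that assumes only geodesic motion. We determine what a null result proves. For every spin $0<a<M$, an analytic, stationary, axisymmetric deformation of Kerr leaves the Carter constant free of resonant kicks at first order if and only if it is a separable deformation in disguised coordinates. No field equation, fall-off condition or discrete symmetry is assumed, and only orbits near the two innermost stable circular orbits are needed. Consequently, if the Carter constant survives in any form, it survives as a rank-two Killing tensor. If the deformation is reflection symmetric and also leaves the energy unchanged as a function of the actions, it is pure gauge. The characterization fails at zero spin.

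## 1. Extreme mass ratio inspirals and their resonances

A compact star spiralling into a massive black hole completes some $10^5$ orbits in the strong field, each close to a geodesic. Such an extreme mass ratio inspiral (EMRI) surveys the metric of the larger body. Ryan [1] showed how to read the multipole moments of a vacuum spacetime from its orbits. Collins and Hughes [2], Glampedakis and Babak [3] and Vigeland and Hughes [4] recast this as a null experiment, which bounds a small deformation, or *bump*, of a black hole. Reviewing this program, Hughes [5] stressed its limitation. The bumps are built within general relativity, so the experiment tests the central body and takes the theory for granted.

Apostolatos, Lukes-Gerakopoulos and Contopoulos [6] proposed a second null experiment. Kerr geodesics are integrable, and a typical bump spoils this where the radial and polar frequencies are commensurate. An inspiral crossing such a resonance carries a signature in its waveform [7, 8]. However, not every bump breaks the resonant tori [9]. Our aim is to find all those that do not.

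We use geometric units with $M=1$ and take $0<a<1$. Put
$$u=1/r,\quad z=\cos\theta,\quad \xi=iaz,\quad k=\sqrt{1-a^2},\quad \delta(u)=1-2u+a^2u^2 .$$
The zeros $u_\pm=(1\mp k)/a^2$ of $\delta$ are the outer and inner horizons, so $u_+<u_-$. A geodesic has energy $E$, axial angular momentum $L$, squared rest mass $m$, and Carter constant
$$K=p_\theta^2+a^2mz^2+\frac{[L-aE(1-z^2)]^2}{1-z^2}.$$
Let $x=L-aE$, $Q=K-x^2$ and $\Sigma=r^2+a^2z^2$. With a dot for the derivative in Mino time $\lambda$, the motion obeys [10]
$$\dot u^2=U(u)=(E-axu^2)^2-\delta(u)(m+Ku^2)=\sum_{n=0}^4c_nu^n,\qquad \dot\xi^2=V(\xi)=c_0\xi^4+c_2\xi^2+c_4, \tag{1}$$
where
$$c_0=E^2-m,\quad c_1=2m,\quad c_2=-(K+2aEx+a^2m),\quad c_3=2K,\quad c_4=-a^2Q .$$
The five constants $c=(c_n)$ span the same space as $E^2,Ex,x^2,m,K$. Each is quadratic in the momenta.

A bump changes the inverse metric to $g^{\mu\nu}+\varepsilon h^{\mu\nu}$, with $h^{\mu\nu}$ depending only on $r$ and $\theta$. We encode it in
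$$F=\Sigma\,h^{\mu\nu}p_\mu p_\nu ,$$
so that the Mino-time Hamiltonian changes by $\varepsilon F/2$. The bump is pure gauge when $F=\dot w$, where $w$ is linear in $E,x,\dot u,\dot z$ with coefficients depending on $(u,z)$.

On the torus of an eccentric, inclined bound orbit, use Mino angles $q_r,q_\theta$ with frequencies $\Upsilon_r,\Upsilon_\theta$, and write $F=\sum F_{nj}\exp i(nq_r+jq_\theta)$. Since $K/2$ generates the polar motion,
$$\dot K=-\varepsilon\,\Upsilon_\theta\,\partial F/\partial q_\theta+O(\varepsilon^2), \tag{2}$$
where $m$ in $K$ is the conserved mass of the perturbed motion. Thus $K$ receives no first-order secular kick on any orbit exactly when
$$F_{nj}=0\quad\text{whenever}\quad n\Upsilon_r+j\Upsilon_\theta=0,\ \ j\ne0 . \tag{3}$$
This is Poincaré's classical criterion; see Blanco and Flanagan [11] for its use in Kerr. We call a function satisfying (3) *quiet*.

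The remaining coefficient $\langle F\rangle=F_{00}$ shifts the energy at fixed actions by $\varepsilon\langle F\rangle/2\langle\dot t\rangle$. It therefore fixes the shifts of the orbital frequencies [4].

## 2. Mapping spacetimes and testing separability

Call a function *separable* if it is a function of $(u;c)$ plus a function of $(z;c)$. Separable bumps are quiet, and they are well known. They go back to Benenti and Francaviglia [12], and have been developed for tests of gravity by Vigeland, Yunes and Stein [13], Johannsen [14], and Papadopoulos and Kokkotas [15]. These constructions assume separability or a rank-two Killing tensor from the start.

Results in the other direction restrict the form of the conserved quantity. Owen, Yunes and Witek [16] excluded Killing tensors through rank six for slowly rotating Chern–Simons black holes. Ramond [17] excluded polynomial corrections to $K$ for a tidally deformed test body. Martinusi [18] computed the obstruction to separating a general bump in Boyer–Lindquist variables, and noted that it leaves other kinds of integrals open. The closest converse we know concerns Liouville metrics on a two-torus. There Henheik, and Henheik, Kaloshin, Li and Vig [19], deduce separability from the survival of resonant tori, for generic backgrounds and conformal perturbations by trigonometric polynomials.

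For Kerr we prove the converse for all analytic bumps. Fix a region $u\in I$, $|z|<z_0\le1$, where $I\subset(0,u_+)$ is an open interval containing the prograde and retrograde innermost stable circular orbits (ISCOs). All bound orbits below are those lying in this region.

**Theorem 1.** *Let $0<a<1$, and let $h^{\mu\nu}(r,\theta)$ be real analytic in the region. The following are equivalent.*

*(a) $F$ is quiet on the bound orbits in some neighbourhood of the two ISCOs.*

*(b) $F=\dot w+S_r(u;c)+S_\theta(z;c)$, where $\dot w$ is pure gauge and $S_r,S_\theta$ are analytic and linear in $c$.*

*(c) Some $K+\varepsilon K_1$, with $K_1$ quadratic in the momenta and independent of $t,\phi$, is conserved to first order.*

*(d) Some $K+\varepsilon K_1$, with $K_1$ any $C^1$ function on the bound orbits independent of $t,\phi$, is conserved to first order.*

*(e) $F$ is quiet on all bound orbits.*

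**Theorem 2.** *In the same setting, $F$ is quiet and has $\langle F\rangle=0$ on all bound orbits if and only if $F=\dot w+S_\theta(z;c)$, with $S_\theta$ linear in $c$ and odd in $z$. In particular, such a bump is pure gauge if it is symmetric under reflection in the equator.*

The proof turns the resonance conditions into a single contour integral. Its vanishing forces the bump, in a suitable gauge, to continue to all complex $u$, and the problem then becomes algebraic. Complex singularities of resonant averages were used for elliptic billiards by Pinto-de-Carvalho and Ramírez-Ros [20]. Here the continuation has to be proved, since the bump is given only near a real interval.

### 2.1 Reduction to $Q=0$

Define
$$D_u^2=U\partial_u^2+\tfrac12U'\partial_u,\qquad D_\xi^2=V\partial_\xi^2+\tfrac12V'\partial_\xi,\qquad \mathcal W=D_u^2-D_\xi^2 .$$
For any $\psi(u,z)$, the function $\mathcal W\psi=\frac{d}{d\lambda}(\dot u\psi_u-\dot\xi\psi_\xi)$ is pure gauge and linear in $c$. We write $\equiv$ for equality up to separable terms. For the coefficient of $\xi^j$ with $j\ge1$, this means equality up to a term independent of $u$.

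When $Q=0$, put $\nu^2=-c_2=x^2+2aEx+a^2m$. If $\psi=\sum\psi_j(u)\xi^j$, the coefficient of $\xi^j$ in $\mathcal W\psi$ is then
$$\mathcal L_j\psi_j-(j-1)(j-2)c_0\psi_{j-2},\qquad \mathcal L_j=D_u^2+j^2\nu^2 . \tag{4}$$

**Proposition.** *Let $F(u,z;c)$ be analytic in the region, linear in $c$, and quiet near both ISCOs. Then there is an analytic $\psi(u,z)$ such that $F\equiv\mathcal W\psi$ when $Q=0$.*

Here $Q=0$ restricts only the constants; $z$ remains a free variable.

*Proof of Theorem 1 from the Proposition.* If (b) holds, Eq. (2) gives (c) with $K_1=S_\theta+\Upsilon_\theta\,\partial w/\partial q_\theta$. Clearly (c) implies (d). Averaging (2) over resonant orbits shows that (d) implies (e), which implies (a).

For the remaining implication we first show that a quiet function $G=EG_1(u,z)+xG_2(u,z)$ is separable. The Proposition applied to $EG$ and $xG$ gives functions $\psi^{(1)},\psi^{(2)}$ with $\mathcal W(x\psi^{(1)}-E\psi^{(2)})\equiv0$ when $Q=0$. Suppose some coefficient $A$ of $\xi^j$ in $x\psi^{(1)}-E\psi^{(2)}$ depends on $u$, and take the least such $j\ge1$. By (4), $\ddot A+j^2\nu^2A$ is constant along every bound equatorial orbit. Since $A(u(\lambda))$ is periodic, $A$ is constant on every nonresonant one, a contradiction. So $\psi^{(1)}$ is separable, and hence so is $G$.

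Now assume (a). Integrating in $z$ gives a gauge term that removes the terms of $F$ proportional to $\dot u\dot z$, $E\dot z$ and $x\dot z$. This leaves
$$F=F_e(u,z;c)+\dot u\,\partial_uG,$$
with $F_e$ linear in $c$ and $G=EG_1+xG_2$. The two terms have opposite parity under $(q_r,q_\theta)\to(-q_r,-q_\theta)$, so each is quiet. Since $n\neq0$ in (3), $G$ is quiet. It is therefore separable, and $\dot u\,\partial_uG$ is pure gauge.

The Proposition gives $F_e\equiv\mathcal W\psi+QG_0(u,z)$. Then $EG_0$ is quiet, so $G_0$ is separable too. This is (b). ∎

We prove the Proposition in §§2.2–2.5. From here on $Q=0$ unless stated otherwise, so $U$ is a cubic with leading coefficient $2x^2$. We allow $(E,x,m)$ to be complex.

### 2.2 From resonances to a contour integral

The polar equation has the complex solution
$$\xi=\frac{\zeta}{1+\varrho\zeta^2/4},\qquad \zeta=\exp(i\nu\lambda),\qquad \varrho=c_0/\nu^2 .$$
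Expand $F=\sum F_j\xi^j=\sum f_j\zeta^j$. For $j\ge1$, $f_j$ is $F_j$ plus a combination of $F_{j-2},F_{j-4},\dots$ with positive indices and coefficients polynomial in $\varrho$. Also $\mathcal W(A\zeta^j)=(\mathcal L_jA)\zeta^j$.

Fix $j\ge1$ and write $\omega=j\nu$ and $\mathcal L=\mathcal L_j$. Let $f$ be holomorphic on a simply connected domain $D$ containing the three roots of $U$. Define
$$\Phi[f](c)=\oint_\Gamma f(u)\,\frac{\sin\omega\lambda(u)}{\omega}\,\frac{du}{\sqrt U},\qquad \lambda(u)=\int_\infty^u\frac{du'}{\sqrt{U(u')}},$$
where $\Gamma\subset D$ encircles the roots and the path from infinity stays outside $\Gamma$. Both $\lambda$ and $\sqrt U$ change sign around $\Gamma$, so the integrand is single valued. Hence $\Phi$ is holomorphic in the constants as long as $x\neq0$ and the roots stay in $D$. The identity
$$(\mathcal LA)\sin\omega\lambda=\frac{d}{d\lambda}\big(\dot A\sin\omega\lambda-\omega A\cos\omega\lambda\big) \tag{5}$$
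shows that $\Phi[\mathcal LA]=0$ for holomorphic $A$.

**Lemma 1.** *$\Phi[f_j]=0$ for all constants near those of either ISCO.*

*Proof.* First take a small $Q>0$ and $m=1$. Near an ISCO, three roots of $U$ lie in a small disc in which $F$ is holomorphic in $u$. Over this disc, the curve $\dot u^2=U$ is a torus with one hole. Its boundary is $\Gamma$ traversed twice.

Let $f(u)\exp(i\tilde\omega\lambda)$, with $\tilde\omega=j\Upsilon_\theta$, be the $j$th polar harmonic of $F$. Let $\Omega_1,\Omega_2$ be the periods of $\lambda$ on a basis of cycles, the first being the real orbit. Let $I_1,I_2$ be the integrals of this harmonic over the cycles, from a common base point. Integration around the period parallelogram shows that its boundary integral is
$$\big(1-\mathrm e^{i\tilde\omega\Omega_2}\big)I_1-\big(1-\mathrm e^{i\tilde\omega\Omega_1}\big)I_2 .$$
If $\tilde\omega\Omega_1\in2\pi\mathbb Z$, then $I_1$ is a multiple of a resonant coefficient $F_{nj}$, so both terms vanish.

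Along a segment in the $(E,L)$ plane crossing the separatrix, $\Omega_1\to\infty$, so these zeros accumulate at the separatrix. The boundary integral is analytic there. It therefore vanishes on every such segment, and hence identically near the ISCO.

Finally, the small polar oscillation is an analytic function of $\beta\exp(\pm i\Upsilon_\theta\lambda)$, with $\beta^2=O(Q)$. Setting the second argument to zero gives the solution $\xi(\zeta)$ above, so $f=\beta^j(f_j+O(\beta^2))$. Divide by $\beta^j$ and let $Q\to0$. The boundary integral becomes a nonzero multiple of $\Phi[f_j]$. Analyticity and homogeneity extend the conclusion to complex $(E,x,m)$. ∎

Call one root $b$ and the other two, which may coincide, *the pair*. Join the pair by an arc avoiding $b$. Let $\Omega$ be the period of $\lambda$ around the arc, and put $\gamma=\omega\Omega/2\pi$.

**Lemma 2.** *Let $f$ be holomorphic near the arc, and let $\gamma\notin\mathbb Z$. Then $\mathcal LA=f$ has a unique solution holomorphic near the arc, and it is holomorphic in the constants. If $f$ is holomorphic on a simply connected $D$ containing the arc and $b$, and $\Phi[f]=0$, then $A$ is holomorphic on $D$.*

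*Proof.* The unique $\Omega$-periodic solution of $\ddot A+\omega^2A=f$ is
$$A(\lambda)=\frac1{2\omega\sin\pi\gamma}\int_\lambda^{\lambda+\Omega}f\,\cos[\omega(\lambda'-\lambda)-\pi\gamma]\,d\lambda' . \tag{6}$$
For a distinct pair, uniqueness makes $A$ even about each turning point, so it is a holomorphic function of $u$. Evaluating (6) on a fixed loop around the arc and using Cauchy's formula gives holomorphy in the constants, also when the pair coincides.

Continue $A$ to $D$ cut from $b$ to the boundary. Near $b$ it is a holomorphic function plus $C\sin\omega(\lambda-\lambda(b))$. By (5), $\Phi[f]$ is the jump of a Wronskian across the cut, namely $\pm2C\sin\omega\lambda(b)$. The integral $\lambda(b)$ along the cut is the half period $\pm\Omega/2$. Thus $\Phi[f]=\pm2C\sin\pi\gamma$, and $C=0$. ∎

### 2.3 Crossing a boundary point

Set $x=1$. The constants for which $b$ is a root are given by
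$$E=ab^2+p\alpha,\qquad m=p^2-b^2,\qquad \alpha=\sqrt{\delta(b)} . \tag{7}$$
Near constants $c^\circ$ with a simple root $b^\circ\neq u_\pm$, $(b,p)$ are local coordinates. If the simple root is $b^\circ=u_\pm$, then $p\ne0$ and $(\alpha,p)$ are local coordinates.

We consider functions
$$f=\mathbf r\cdot\mathbf f(u)+g(u;c),\qquad \mathbf r=(1,m,E). \tag{8}$$
Here $\mathbf f$ is a triple of functions holomorphic on a simply connected domain $D$, and $g$ is entire in $u$ and holomorphic in the constants for $\nu\neq0$.

**Lemma 3.** *Let $\partial D$ be a circular arc near $b^\circ$. Let $c^\circ$ have the simple root $b^\circ$ and its pair in $D$.*

*(i) Suppose $b^\circ\ne u_\pm$, and $\Phi[f]=0$ for all $c$ near $c^\circ$ with $b\in D$. Then $\mathbf f$ extends holomorphically across $b^\circ$.*

*(ii) Suppose $b^\circ=u_\pm$, so that $b\in D$ for $\alpha$ in two opposite sectors. If $\Phi[f]=0$ near $c^\circ$ on both sectors, $\mathbf f$ extends across $b^\circ$. If it vanishes on one, then*
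$$\mathbf f=\mathbf f_2+\mathbf f_1\log(u-b^\circ)+\mathbf f_0/(u-b^\circ), \tag{9}$$
*with $\mathbf f_1,\mathbf f_2$ holomorphic at $b^\circ$ and $\mathbf f_0$ constant.*

*Proof.* We first check that $\gamma$ is not constant in $p$ at $b=b^\circ$. As $p\to\infty$, we have $U/p^2\to\delta(b^\circ)-\delta(u)$ and $\nu^2/p^2\to a^2$. One root of the pair escapes to infinity and the other stays bounded. The elliptic curve acquires a node, whose vanishing cycle surrounds $b^\circ$ and the bounded root. On any cycle with odd intersection number with that one, $\nu\Omega$ diverges logarithmically. The loop around the pair is such a cycle. Continuation in $p$ can only exchange the pair, so it preserves the class of this loop modulo 2. Thus $\gamma$ is not constant, and we can choose distinct $p_1,p_2,p_3$ near $p^\circ$ at which $\gamma\notin\mathbb Z$.

Fix $u_*\in D$ close to $b^\circ$, and let $A$ be the solution of Lemma 2. When $b\in D$ and $\Phi[f]=0$, $A$ is regular at $b$, so
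$$\int_{u_*}^bf\cos\omega(\lambda-\lambda(b))\,d\lambda=-\Big[\dot A\cos\omega(\lambda-\lambda(b))+\omega A\sin\omega(\lambda-\lambda(b))\Big]_{u=u_*}.$$
The right side is holomorphic in the constants even when $b$ leaves $D$, because $A(u_*)$ is determined by the pair. So is the contribution of $g$ to the left side. The kernel on the left has the form $\kappa(u;c)(b-u)^{-1/2}du$, with $\kappa$ holomorphic and $\kappa(b;c)\neq0$.

Introduce the Abel transform and its inverse,
$$\mathbf Y(b)=\int_{u_*}^b\frac{\mathbf f(u)\,du}{\sqrt{b-u}},\qquad \mathbf f(u)=\frac1\pi\frac{d}{du}\int_{u_*}^u\frac{\mathbf Y(u')\,du'}{\sqrt{u-u'}} . \tag{10}$$
Write $\kappa(u)=\kappa(b)+(b-u)\kappa_1(u)$, insert the inverse in the $\kappa_1$ term, and integrate by parts. The result is
$$\mathbf r\cdot\Big[\kappa(b;c)\,\mathbf Y(b)+\int_{u_*}^bH(u';c)\,\mathbf Y(u')\,du'\Big]=W(c), \tag{11}$$
where $W$ is holomorphic and
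$$H(u';c)=-\frac1\pi\int_{u'}^b\frac{\partial_u[\sqrt{b-u}\,\kappa_1(u)]}{\sqrt{u-u'}}\,du .$$
The substitution $u=u'+\vartheta(b-u')$ shows that $H$ is holomorphic.

Use (11) at $p_1,p_2,p_3$. By (7), the determinant of the three rows $\mathbf r$ is $\pm\alpha$ times a Vandermonde determinant.

In case (i) we have a Volterra system of the second kind with holomorphic data. Restart it at a point of $D$ very near $b^\circ$; the integral up to that point is a known holomorphic term. Picard iteration extends $\mathbf Y$ across $b^\circ$, and (10) extends $\mathbf f$.

In case (ii), use the variable $\alpha$ and the unknown $\alpha\mathbf Y$. The inverse of the matrix of rows has a simple pole at $\alpha=0$, and $du'$ is a holomorphic multiple of $\alpha'd\alpha'$. The system for $\alpha\mathbf Y$ is therefore again regular. Hence $\mathbf Y=\mathbf Y_0+(u-b^\circ)^{-1/2}\mathbf Y_1$ with $\mathbf Y_0,\mathbf Y_1$ holomorphic. Termwise integration of their Taylor series in (10) gives (9).

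If both sectors are available, (11) holds for both signs of $\alpha$. Take its even parts in $\alpha$ at $p_1$ and $p_2$, and its odd part divided by $\alpha$ at $p_1$. These three equations are holomorphic in $b$. At $b^\circ$ their rows span $\mathbf r(p_1)$, $\mathbf r(p_2)$ and $(0,0,p_1)$, which are independent. The argument of case (i) applies. ∎

### 2.4 Continuing through both horizons

We steer the roots using the circular orbits [21], continued to complex radius. For $y\neq0$ put $v=(1-y)/a$ and
$$x=1,\qquad E=\frac{v(1-2v^2+av^3)}{y},\qquad m=\frac{v^2(1-3v^2+2av^3)}{y^2}.$$
Substitution in (1) gives
$$U=2(u-s)^2(u-b),\qquad s=\frac{(1-y)^2}{a^2},\qquad b=\frac{2-y^2-k^2/y^2}{2a^2}. \tag{12}$$
The ISCOs are the real solutions of $s=b$, that is, of $3y^4-4y^3+k^2=0$. The prograde one has $0<y<\sqrt k$, and the retrograde one has $1<y<1+\sqrt{1-k}$. The map $y\mapsto b$ sends the half disc $\mathbb H=\{|y|<\sqrt k,\ \mathrm{Re}\,y>0\}$ conformally onto $\mathbb C\setminus[u_+,\infty)$.

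**Lemma 4.** *On the closure of $\mathbb H$, $|s|\le\max(|b|,u_+)$. Equality holds only at $b=-u_+$, where $s=u_+$, and at $b=u_-$, where $s$ is not real.*

*Proof.* Write $y=\sqrt k\exp(-\chi-i\varphi)$, $C_1=\cosh^2\chi$ and $C_2=\cos^2\varphi$. Then $|s|\le u_+$ is equivalent to $kC_1\le C_2$, while
$$a^4|b|^2-(1-k)^2=4k\big[(kC_1-C_2)(C_1-C_2)+(1-k)(C_1+C_2)(1-C_2)\big].$$
Since $C_1\ge1\ge C_2$, the condition $|b|\le u_+$ forces $kC_1\le C_2$. Equality requires $C_2=kC_1=1$, which is $b=-u_+$.

For $|b|\ge u_+$, apply the maximum principle to $s/b$, which vanishes at infinity. The circle $|b|=u_+$ has just been treated. On the cut $[u_+,u_-]$ we have $|y|=\sqrt k$ and
$$a^2|s|=1+k-2\sqrt k\cos\varphi\le1+k-2k\cos^2\varphi=a^2b,$$
with equality only at $b=u_-$. On $[u_-,\infty)$, $y$ is imaginary and $a^2|s|\le1+k\le a^2b$. ∎

**Lemma 5.** *Let $f$ have the form (8), with $\mathbf f$ analytic on $I$. If $\Phi[f]=0$ near both ISCOs, then $\mathbf f$ is entire.*

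*Proof.* We use repeatedly that $\Phi[f]=0$ persists near any connected family of constants whose roots stay in the current domain.

*Up to the outer horizon.* By Lemma 4, $b\mapsto s$ maps the disc $|u|<u_+$ into itself. It fixes the prograde ISCO. It is not an automorphism, since $s\to(1-\sqrt k)^2/a^2<u_+$ as $b\to u_+$. By the Schwarz–Pick lemma it maps every closed hyperbolic disc centred on that ISCO into its interior. So if $\mathbf f$ is holomorphic in such a disc, Lemma 3(i) extends it across every boundary point. Hence $\mathbf f$ extends to $|u|<u_+$.

*Beyond it.* Suppose the radius of convergence $R\ge u_+$ of $\mathbf f$ at $u=0$ is finite. The family $\{y\in\mathbb H:|b|<R\}$ is connected and has its roots in $|u|<R$, so $\Phi[f]=0$ near it. The real family $\sqrt k<y<1+\sqrt{1-k}$ has its roots in $|u|<u_+$ and contains the retrograde ISCO, so $\Phi[f]=0$ near it too. At $y=\sqrt k$, where $b=u_+$, these two families lie in opposite sectors of $\alpha$.

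Lemmas 3 and 4 now extend $\mathbf f$ across every point of $|u|=R$ other than $-u_+$ and $u_-$. For $-u_+$, the double root is $u_+$, which has just been crossed. Add a small disc around $u_+$ to the domain and use Lemma 3(i) again. This contradicts the definition of $R$ unless $R=u_-$ and $u_-$ is the only singular point on the circle.

*The inner horizon.* In that case, add a small disc around the double root belonging to $y=i\sqrt k$. Lemma 3(ii) gives the form (9) at $b^\circ=u_-$. We show that $\mathbf f_0=\mathbf f_1=0$.

Follow the real family on to $y_*=1+\sqrt{1+k}$. For $y<y_*$ its roots stay in $|u|<u_-$, so $\Phi[f]=0$ near it. At the endpoint $c_*$,
$$U=2(u-u_-)^2(u+u_-),\qquad \nu^2=2u_-,\qquad \Omega=\pm\pi i/\sqrt{u_-},\qquad \gamma=\pm ij/\sqrt2 .$$
Lemma 2 thus gives a solution $A$ of $\mathcal LA=\mathbf r\cdot\mathbf f_1$ that is holomorphic in $(u,c)$ near $(u_-,c_*)$.

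Push $\Gamma$ out to a circle slightly larger than $|u|=u_-$, together with a keyhole along the real axis ending at $u_-$. The circle contributes a function holomorphic at $c_*$. On the keyhole, the jump of the logarithm is integrated exactly by (5), and the pole contributes a residue. With $P=\sqrt{U(u_-)}=\pm(E-au_-^2)$, we obtain
$$0=\Phi_{\rm reg}(c)+\Big[PA'(u_-)\pm\frac{\mathbf r\cdot\mathbf f_0}{P}\Big]\sin\omega\lambda(u_-)-\omega A(u_-)\cos\omega\lambda(u_-),$$
where $\Phi_{\rm reg}$ is holomorphic at $c_*$.

Continue this identity along loops close to the one on which $y$ circles $y_*$. The pair circles $u_-$ once. Then $P$ and $A$ return to their values, while $\lambda(u_-)$ changes by $\pm\Omega$. The functions $1$ and $\exp(\pm i\omega\lambda(u_-))$ acquire the distinct factors $1$ and $\exp(\pm2\pi i\gamma)$, so their coefficients vanish separately:
$$A(u_-)=0,\qquad P^2A'(u_-)=\mp\,\mathbf r\cdot\mathbf f_0 .$$

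An affine function of $(m,E)$ that vanishes to second order on the line $P=0$ is zero. Hence $\mathbf f_0=0$ and $A'(u_-)=0$. If $\mathbf f_1$ began with the term $\mathbf a\,(u-u_-)^n$, the equation for $A$ would give
$$\mathbf r\cdot\mathbf a=(n+1)(n+2)P^2A_{n+2},$$
where the Taylor coefficient $A_{n+2}$ is holomorphic at $c_*$. So $\mathbf a=0$ for the same reason. Thus $u_-$ is a regular point, and $R=\infty$. ∎

### 2.5 From entire functions to a gauge transformation

We can now prove the Proposition. Expand each $F_j$ in the basis $E^2,Ex,x^2,m$. The $E^2$ component of (4) is $\psi_j''-(j-1)(j-2)\psi_{j-2}$. Subtracting $\mathcal W$ of a formal series in $\xi$, with coefficients analytic on $I$, therefore removes the $E^2$ component of every $F_j$ with $j\ge1$. This preserves $\Phi[f_j]=0$. By induction on $j$, $f_j$ has the form (8), and Lemma 5 shows that $F_j$ is entire in $u$. Then $\Phi[f_j]=0$ wherever $x\nu\neq0$.

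**Solving the equation.** We have
$$\mathcal L_ju^n=n(n+\tfrac12)c_3u^{n+1}+(n^2-j^2)c_2u^n+n(n-\tfrac12)c_1u^{n-1}+n(n-1)c_0u^{n-2}.$$
For $x\ne0$ and $n\geq1$, the first term dominates uniformly in $n$, in the norm $\sum|A_n|R^n$ with $R$ large. A Neumann series shows that $\mathcal L_j$ is a bijection from entire functions vanishing at $u=0$ to entire functions modulo $\mathrm{span}(1,u)$. The inverse is holomorphic in the constants.

Residues at infinity give $\Phi[1]=0$ and $\Phi[u]=-4\pi i/c_3\ne0$. So $\Phi[f_j]=0$ excludes a remainder proportional to $u$. A constant remainder can be absorbed when $\nu\neq0$. Hence $\mathcal L_jA_j=f_j$ has an entire solution.

Form the series $\sum_{j\ge1}A_j\zeta^j$, re-expand it in $\xi$, and subtract its value at $u=0$. The result $\Psi=\sum_{j\geq1}\Psi_j\xi^j$ satisfies $\mathcal W\Psi\equiv F$. By (4) and the holomorphic inverse just constructed, each $\Psi_j$ is holomorphic in the constants wherever $x\ne0$, including at $\nu=0$.

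Near $x=0$ with $m\neq0$, one root is large and the pair is bounded. Expanding the period of the pair in $c_3=2x^2$ gives
$$\gamma=\pm j\Big(1+\frac{3c_1c_3}{4c_2^2}+O(c_3^2)\Big).$$
So $\sin\pi\gamma$ has a zero of order exactly two in $x$, and (6) shows that $x^2\Psi_j$ is holomorphic there. The remaining set $x=m=0$ has codimension two. By Hartogs' theorem, $x^2\Psi_j$ is entire in $(E,x,m)$.

It is also homogeneous of weight two, where $E,x,m$ have weights $1,1,2$. Therefore
$$x^2\Psi=N+x^2\psi,$$
where $\psi$ is independent of the constants and $N$ is a linear form in $E^2,Ex,m$. Moreover $\mathcal WN\equiv0$ to first order in $x$.

**The pole is absent.** Work to first order in $x$, and put
$$\eta=1/\xi,\qquad d=m/\nu^2=d_0+\tau,\qquad d_0=1/a^2,\qquad \tau=-2Ex/(a^3m),\qquad X=u-d .$$
Then $\tau^2=0$, and
$$-\mathcal W/\nu^2=\varrho\,(\partial_\eta^2-\partial_X^2)+(X^2-d^2)\partial_X^2+X\partial_X-(\eta\partial_\eta)^2 .$$
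We can write $N/\nu^2=N^0+\varrho N^1+\tau N^2$, where the $N^i(u,\eta)$ do not depend on the constants. The functions $\varrho^n$ and $\tau\varrho^n$ are linearly independent over $\mathbb C$.

The coefficient $n_j$ of $\eta^{-j}$ in $N/\nu^2$ obeys
$$\big[(X^2-d^2-\varrho)\partial_X^2+X\partial_X-j^2\big]n_j+(j-1)(j-2)\varrho\,n_{j-2}\equiv0 .$$
The operator in brackets preserves parity in $X$. Its only entire null functions are the multiples of a Chebyshev polynomial of degree $j$. By induction on $j$, at each of the two orders in $x$, $n_j$ has parity $(-1)^j$ in $X$ up to an additive constant.

Since $N^1(X+d)=N^1(X+d_0)+\tau\,\partial_XN^1(X+d_0)$, the $\varrho$ and $\tau\varrho$ terms show that $N^1_j$ and its derivative have this same parity, up to constants. So $N^1_j$ is affine in $u$. The $\varrho^2$ terms of the equation read $j(j+1)N^1_j\equiv(N^1_{j+2})''$. Hence $N^1=0$.

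At order $x^0$ the remaining equations are
$$N^0_j\equiv\beta_j\big(X^j-\tfrac j4d_0^2X^{j-2}+\dots\big),\qquad (N^0_{j+2})''\equiv j(j+1)N^0_j ,$$
where the polynomial in parentheses is the monic Chebyshev polynomial. The $X^j$ terms give $(j+2)\beta_{j+2}=j\beta_j$. For $j\ge3$ the $X^{j-2}$ terms give $(j-1)(j+2)\beta_{j+2}=j(j+1)\beta_j$. Thus $\beta_j=0$ for $j\ge3$, and then also for $j=1,2$. So $N^0=0$. The $\tau$ terms now give the same equations for $N^2$, so $N=0$.

**Convergence.** Restoring the gauge term subtracted at the start, we have $F\equiv\mathcal W\psi$ for the original $F$ and a formal series $\psi$ with $\psi(u,0)=0$. Let $F^{(n)}$ be the coefficient of $c_n$ in $F-F|_{z=0}$. Since $V$ contains neither $c_1$ nor $c_3$,
$$F^{(1)}=u\psi_{uu}+\tfrac12\psi_u+\sigma_1(z),\qquad F^{(3)}=u^3\psi_{uu}+\tfrac32u^2\psi_u+\sigma_3(z),$$
for some formal series $\sigma_1,\sigma_3$. With $J=u^{-2}F^{(3)}-F^{(1)}$, these imply
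$$\psi_u=J+\sigma_1-u^{-2}\sigma_3,\qquad \tfrac32\big(\sigma_1+u^{-2}\sigma_3\big)=F^{(1)}-uJ_u-\tfrac12J . \tag{13}$$
Evaluating the second equation at two values of $u$ shows that $\sigma_1,\sigma_3$ are Taylor series of functions analytic on $|z|<z_0$. The first then makes $\psi_u$ analytic in the region. Integrate it from a fixed point of $I$, which changes $\psi$ only by a function of $z$. The function $\partial_u\partial_z(F-\mathcal W\psi)$ vanishes to all orders at $z=0$, and hence everywhere. This proves the Proposition and Theorem 1. ∎

### 2.6 Adding the frequency shifts

*Proof of Theorem 2.* Gauge terms and odd functions $S_\theta$ are quiet and have zero average. Conversely, by Theorem 1 we may take $F=S_r+S_\theta$, with $S_\theta(0;c)=0$.

We need one fact: if $f(u;c)$ is analytic, linear in $c$, and has zero average on all bound equatorial orbits, then $f=D_u^2A$ for some $A(u)$ when $Q=0$. To see this, write
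$$f=\phi_0U+\phi_1U'+\phi_2U''+\phi_3U'''$$
with $\phi_i=\phi_i(u)$. Subtracting $D_u^2A$ with $A''=\phi_0$, we may assume $\phi_0=0$. Outside the retrograde ISCO each radius carries two stable circular orbits, and on both $\phi_2U''+\phi_3U'''=0$. By (12) they have different values of $U''/U'''=(s-b)/3$. So $\phi_2=\phi_3=0$. Then $\oint\phi_1'\sqrt U\,du=0$, and the limit of small eccentricity makes $\phi_1$ constant. Thus $f=D_u^2(2\phi_1u)$, as claimed.

Apply this to $S_r$. After a gauge transformation, $S_r=QG(u)$. Let $\ell(c)$ be the coefficient of $z^2$ in $S_\theta$. Since $\langle z^2\rangle=Q/2\nu^2+O(Q^2)$, the order $Q$ of $\langle F\rangle=0$ says that $2\nu^2G+\ell$ has zero equatorial average. It therefore equals some $D_u^2A$. Its $c_0$, $c_1$ and $c_3$ components show that $A''$, $uA''+\frac12A'$ and $u^3A''+\frac32u^2A'$ are constant, which forces $A'=0$. So $G$ is constant, and we absorb $S_r$ into $S_\theta$.

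A gauge term $\frac{d}{d\lambda}(\dot z\,\chi(z))$ with $\chi$ odd has $c_4$ component $-\chi'/a^2$. Use it to remove the $c_4$ component of the even part of $S_\theta$. If what remains began with $z^{2n}\ell_n(c_0,\dots,c_3)$, its average would begin with a nonzero multiple of $(Q/\nu^2)^n\ell_n$. Hence the even part vanishes.

For a reflection-symmetric bump, taking the symmetric part of $F=\dot w+S_\theta$ leaves only a gauge term. ∎

## 3. What does this test?

Theorem 1 identifies the blind spot of the resonance experiment. At first order it is exactly the separable family of Refs. [12–15], up to coordinates. There is no further family with a Killing tensor of higher rank or a nonpolynomial correction to $K$. A bump whose $tr$, $t\theta$, $\phi r$ and $\phi\theta$ components cannot be gauged away always produces kicks. Equation (13) supplies the only candidate for the gauge transformation, so a given bump can be tested without computing any orbit.

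Theorem 2 removes the assumption singled out in Ref. [5]. Suppose a reflection-symmetric analytic bump produces neither kicks nor energy shifts. Then the metric is Kerr, to first order, throughout the region. The vacuum Einstein equations are a conclusion of the null result, not an input to it.

Two of the hypotheses cannot be dropped. The bump $F=mz$ is invisible to both measurements but is not pure gauge. Indeed, $\mathcal W\psi=mz$ would require $\psi_u=-z/2$ by (13), and then its $c_3$ component would not vanish. So Theorem 2 needs reflection symmetry to conclude that the metric is Kerr.

Spin is also essential. For $a=0$ we have $\ddot u=m-Ku+3Ku^2$ and $\ddot z=-Kz$, so
$$mzu^2=\frac{d}{d\lambda}\Big[\frac{m}{3K}\Big(z\dot u-u\dot z+\frac{m\dot z}{K}\Big)\Big].$$
The conformal bump $F=mzu^2$ of Schwarzschild is therefore quiet and has zero average. Yet it is not separable up to gauge. A gauge term without a $\dot u\dot z$ part has $E^2$ component $\psi_{uu}$ and $m$ component $\psi_u-(1-2u)\psi_{uu}$. If the first is separable, the $z$ derivative of the second is affine in $u$ and cannot equal $u^2$.

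The theorems have definite limits. They hold at first order in the bump, for analytic bumps and subextremal spin. They use exact data from infinitely many resonances, and give no estimate of how well finitely many noisy ones constrain the metric. They assume that the conservative motion is geodesic, and that radiation reaction, which has its own resonant effects, has been accounted for. A positive signal would still not say whether matter or modified gravity caused it. Within these limits, a null signal establishes the Kerr geometry without assuming any theory of how that geometry is generated.
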